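\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,amsmath,times}
\usepackage[margin=1in]{geometry}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\dom}{\sqsupseteq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title{\textbf{Rate Region of the Vector Gaussian Many-Helper Source-Coding Problem on Bayesian Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the rate region of vector Gaussian source coding with any number of helpers arranged in an aggregation tree, with arbitrary dimensions and a covariance matrix distortion constraint at every vertex. The one-helper theorem of Rahman and Wagner is the case of two vertices and one constraint. We then classify all Gaussian Bayesian networks, for any dimensions, any set of encoded vertices, and any target. Either Gaussian quantization and binning is optimal for every source on the network, or it can lose by an unbounded factor. Two graphical conditions decide which alternative holds.
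\end{abstract}

\textbf{Keywords:} multiterminal source coding, many-help-one problem, covariance matrix distortion constraint, vector Gaussian sources, Bayesian networks, Fisher information.

\section{Introduction}
We consider the vector Gaussian source-coding problem with many helpers. Several encoders observe i.i.d.\ strings of jointly Gaussian vectors, and each sends a rate-limited message to a decoder. The decoder estimates one target vector, which need not have an encoder of its own, subject to a bound on the error covariance matrix. We ask which rates suffice, and when they are attained by Gaussian quantization followed by binning.

For one helper, Oohama \cite{Oohama} proved this scheme optimal when both sources are scalar. After partial results by Liu and Viswanath \cite{Liu} and others, Rahman and Wagner \cite{RW} proved it optimal when both are vectors, using distortion projection and source enhancement. Xu and Wang \cite{Xu} later gave a perturbation proof. For many helpers and scalar sources, the scheme is optimal when the helpers are conditionally independent given the target \cite{Oohama2005,PTR}, and more generally on Gauss--Markov trees, as shown by Tavildar, Viswanath, and Wagner \cite{TVW}, who also gave a partial converse to the tree condition. Some structure is needed, because lattice codes can do better when the target is the difference of two correlated observations \cite{KP,WagnerLinear}, in analogy with the example of K\"orner and Marton \cite{KM}.

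Less is known for several vector encoders. Wang and Chen \cite{WC} obtained outer bounds under covariance constraints that are tight at high resolution, and the vector CEO problem has been solved under logarithmic loss \cite{UAZ}. In the related problem of sequential coding \cite{VB,MI}, scalar Gauss--Markov sources are well understood, and Tanaka \emph{et al.} \cite{Tanaka} expressed the minimum sum rate for vector sources as a semidefinite program.

We prove two extensions of the theorem of \cite{RW}. Theorem \ref{thm:tree} gives the whole rate region when each source is a noisy linear function of independent branches below it. This covers chains of vector helpers, independent vector helpers, and vector sequential coding with an individual rate at each stage. Theorem \ref{thm:net} identifies exactly the Bayesian networks on which the Gaussian scheme is always optimal. These networks include the vector trees of Theorem \ref{thm:tree}, the scalar trees of \cite{TVW}, and certain combinations of the two.

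Section \ref{sec:not} fixes notation, and Section \ref{sec:prob} states the problem and the results. Section \ref{sec:over} outlines the converse. Sections \ref{sec:gauss} through \ref{sec:conv} prove Theorem \ref{thm:tree}, and Section \ref{sec:gen} proves Theorem \ref{thm:net}.

\section{Notation}\label{sec:not}
Logarithms are natural, and all Gaussian sources have zero mean. We write $X^n=(X(1),\dots,X(n))$ and $X_\cA=(X_v)_{v\in\cA}$. The covariance matrix of $X$ is $K_X$, and that of $X-E[X|W]$ is $K_{X|W}$. The symbols $\preccurlyeq$, $|\cdot|$, and $\Diag$ denote the positive semidefinite order, the determinant, and a block diagonal matrix. A Markov chain is written $X\leftrightarrow Y\leftrightarrow Z$.

Rooted trees have the root on top. The parent of $v$ is $p(v)$, and $\cT_v$ consists of $v$ and the vertices below it. In a formula for a vertex $v$, the sum $\sum_c$ runs over the children of $v$. The words \emph{ancestor} and \emph{descendant} are reserved for directed graphs, where every vertex counts as its own ancestor and descendant.

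\section{Problem Formulation and Main Results}\label{sec:prob}
Let $(X_v)_{v\in\cV}$ be a finite family of jointly Gaussian vectors, with $X_v$ of dimension $d_v\ge1$. Fix a set $\cE\subseteq\cV$ of \emph{encoded} vertices and a \emph{target} $o\in\cV$. The sources are i.i.d.\ in time. Encoder $v\in\cE$ maps $X_v^n$ to a message $C_v\in\{1,\dots,M_v\}$. For $v\notin\cE$ we take $C_v$ constant and $R_v=0$.

\begin{Def}
A pair $(R,D)$ is \emph{achievable} if there are a block length $n$ and encoders such that
\[
R_v\ge\frac1n\log M_v\quad(v\in\cE)\qquad\text{and}\qquad D\succcurlyeq\frac1n\sum_{i=1}^nK_{X_o(i)|C_\cE}.
\]
The \emph{rate region} $\cR(D)$ is the set of $R$ for which $(R,D)$ is a limit of achievable pairs.
\end{Def}
The rate region is closed, convex, and stable under increasing any rate. It is therefore determined by
\[
\cR(D,\mu)\triangleq\inf_{R\in\cR(D)}\sum_{v\in\cE}\mu_vR_v,\qquad \mu_v>0.
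\]

\subsection{Rate Region}
An \emph{aggregation tree} is a tree $\cT$ with root $o$ whose sources satisfy
\begin{equation}\label{eq:agg}
X_v=\sum_cA_cX_c+N_v\qquad(v\in\cT),
\end{equation}
where the $A_c$ are matrices and the $N_v$ are independent Gaussian vectors. We assume $K_{X_v}\succ0$, but $K_{N_v}$ may be singular. Every vertex is encoded, and an absent encoder is modeled by a zero rate. For these sources we allow a decoder at every vertex, which receives the messages from its own subtree. The distortion constraint thus becomes
\[
D_v\succcurlyeq\frac1n\sum_{i=1}^nK_{X_v(i)|C_{\cT_v}}\qquad(v\in\cT).
\]
Choosing $D_v=K_{X_v}$ removes the constraint at $v$.

\begin{Thm}\label{thm:tree}
For an aggregation tree, $(R_v,D_v)_{v\in\cT}$ is a limit of achievable tuples if and only if there are matrices $P_v\succ0$ such that, for every $v$,
\begin{equation}\label{eq:region}
P_v\preccurlyeq Q_v\triangleq\sum_cA_cP_cA_c^T+K_{N_v},\qquad P_v\preccurlyeq D_v,\qquad R_v\ge\frac12\log\frac{|Q_v|}{|P_v|}.
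\end{equation}
The region is unchanged if encoder $v$ observes all of $X_{\cT_v}^n$.
\end{Thm}

\emph{Remark 1:} For two vertices, $X=Y+N$, and no constraint on $Y$, the rate bounds read
\[
R_Y\ge\frac12\log\frac{|K_Y|}{|P_Y|},\qquad R_X\ge\frac12\log\frac{|P_Y+K_N|}{|P_X|}.
\]
This is \cite[Theorem 1]{RW}. When $\cT$ is a path, Theorem \ref{thm:tree} gives the rate region of sequential coding for vector Gauss--Markov sources.

\subsection{A Gaussian Achievable Scheme}
Choose $\Gamma_v\succcurlyeq0$ for $v\in\cE$, and let $U_v$ be $\Gamma_v^{1/2}X_v$ plus independent standard Gaussian noise. We use the Berger--Tung inner bound in the following form.

\begin{Lem}[\cite{Berger,Tung}; see also \cite{RW,TVW}]\label{lem:BT}
We have $R\in\cR(D)$ whenever
\begin{equation}\label{eq:BT}
K_{X_o|U_\cE}\preccurlyeq D\qquad\text{and}\qquad\sum_{v\in\cA}R_v\ge I(X_\cV;U_\cA|U_{\cE\setminus\cA})\quad\text{for all }\cA\subseteq\cE.
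\end{equation}
\end{Lem}

Let $\cR_G(D,\mu)$ be the infimum of $\sum_v\mu_vR_v$ over all $(\Gamma,R)$ satisfying (\ref{eq:BT}). For any ordering $v_1,v_2,\dots$ of $\cE$, the \emph{successive rates} $I(X_{v_k};U_{v_k}|U_{v_1},\dots,U_{v_{k-1}})$ satisfy the rate inequalities in (\ref{eq:BT}). Conditioning on additional $U$'s cannot increase such a rate. The random codebooks and bins behind Lemma \ref{lem:BT} do not depend on the decoder. Hence one code serves finitely many decoders, provided (\ref{eq:BT}) holds for each decoder with the messages it receives.

Given a solution of (\ref{eq:region}), take $\Gamma_v=P_v^{-1}-Q_v^{-1}$. Induction from the leaves gives
\[
K_{X_v|U_{\cT_v\setminus\{v\}}}=Q_v,\qquad K_{X_v|U_{\cT_v}}=P_v,\qquad I(X_v;U_v|U_{\cT_v\setminus\{v\}})=\frac12\log\frac{|Q_v|}{|P_v|}.
\]
Ordering each subtree from the leaves upward proves the direct part of Theorem \ref{thm:tree}.

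\subsection{Networks on Which the Scheme Is Optimal}
A \emph{network} is a directed acyclic graph on $\cV$, together with the dimensions $d_v$, the set $\cE$, and the target $o$. A \emph{source on the network} is given by
\begin{equation}\label{eq:sem}
X_v=\sum_{u\to v}A_{vu}X_u+N_v,
\end{equation}
with arbitrary matrices $A_{vu}$ and independent Gaussian vectors $N_v$ with $K_{N_v}\succ0$.

A \emph{trek} is a path of the form $x\leftarrow\cdots\leftarrow z\to\cdots\to y$ with distinct vertices. Either half, or both, may have no edges, and $z$ is called its \emph{top}. Two vertices are \emph{linked} if a trek joins them, or equivalently if they have a common ancestor. Vertices that are not linked carry independent sources. We say that $x$ \emph{feeds} $m$ if some trek from $x$ ends with an arrowhead at $m$. A vertex that is linked to $m$ and does not feed $m$ is a descendant of $m$.

We say that $m$ \emph{separates} $x$ and $y$ if $m$ lies on every trek between them and they do not both feed $m$. This is the usual $d$-separation by a single vertex, and it holds automatically if $m\in\{x,y\}$. Consider the following conditions.
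\begin{enumerate}
\item[(G1)] If distinct $a,b\in\cE$ are linked and $a$ is linked to $o$, then $a$ and $b$ have a \emph{gate}. A gate is a vertex $m$ that separates each two of $o,a,b$ and satisfies $m\in\{a,b\}$ or $d_m=1$.
\item[(G2)] If $a,b\in\cE$ are not linked and $c\in\cE$ is linked to each of $o,a,b$, then $c$ separates $o$ and $a$, and $c$ separates $o$ and $b$.
\end{enumerate}
Condition (G1) says that any two dependent encoders that matter form either a chain leading to the target or a scalar CEO configuration.

\begin{Thm}\label{thm:net}
Consider any network.
\begin{enumerate}
\item[(a)] If (G1) and (G2) hold, then $\cR(D,\mu)=\cR_G(D,\mu)$ for every source on the network, every $D\succcurlyeq0$, and all positive weights $\mu$.
\item[(b)] Otherwise, for every $M\ge1$ there are a source on the network, a matrix $D\succ0$, and positive weights $\mu$ such that $\cR(D,\mu)\le10$ and $\cR_G(D,\mu)\ge M$.
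\end{enumerate}
\end{Thm}

\emph{Remark 2:} In case (a), the Gaussian scheme with time sharing achieves the entire rate region. For example, the target may be a vector driven by several independent scalar factors and several independent chains of vector helpers, with each factor observed by its own group of sensors. The theorem classifies networks and not individual covariance matrices. In case (b), the scheme can still be optimal for particular sources or distortions.

\section{Overview of the Converse Argument}\label{sec:over}
The proof in \cite{RW} modifies the sources until the problem splits into a distortion term and a helper term. On a larger tree, with weights in arbitrary order, there are many entropy terms of both signs. We treat them all at once.

We replace $X_v$ by the vector $Z_v$ of all the noises in its subtree. A Gaussian scheme is then described by the posterior precision matrices of the $Z_v$, and these range over a convex set $\cJ$. The conditional Fisher information matrices of an arbitrary code lie in the same set, all along a path from that code to the optimal Gaussian scheme. First-order optimality over $\cJ$ then makes the cost nonincreasing along the path. Path arguments go back to Stam \cite{Stam} and were applied to vector source coding in \cite{Liu,Xu,WC,XGLC}. The passage to $Z_v$ is what allows arbitrary trees and removes the need for projection and enhancement.

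For Theorem \ref{thm:net}(a), we show that the network reduces to an aggregation tree with Markov trees attached at some leaves, and that these Markov trees branch only at scalars. They are handled by adapting the method of \cite{TVW}. For part (b), we show that every violation of (G1) or (G2) lets the network reproduce the difference example of \cite{KM,KP}.

\section{Properties of the Optimal Gaussian Solution}\label{sec:gauss}
Fix an aggregation tree and write $N_v=K_{N_v}^{1/2}G_v$, with the $G_v$ independent and standard Gaussian. Define $Z_v$ recursively by stacking the vectors $Z_c$ of the children and then $G_v$. Then
\[
X_v=F_vZ_v,\qquad F_v\triangleq\bigl[(A_cF_c)_c,\;K_{N_v}^{1/2}\bigr],
\]
and $F_v$ has full row rank because $K_{X_v}\succ0$. Let $\cJ$ be the closed convex set of tuples $J=(J_v)$ of symmetric matrices such that
\[
J_v\succcurlyeq J_v^-\triangleq\Diag\bigl((J_c)_c,I_{d_v}\bigr)\qquad(v\in\cT).
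\]
Put $\ell_v(J)\triangleq\frac12\log(|J_v|/|J_v^-|)\ge0$ and
\[
\cC\triangleq\bigl\{(r_v,K_v)_{v\in\cT}:\text{ for some }J\in\cJ,\ r_v\ge\ell_v(J)\text{ and }K_v\succcurlyeq J_v^{-1}\text{ for all }v\bigr\}.
\]
On $\cJ$ we have $J_v\succcurlyeq I$ and $\frac12\log|J_v|=\sum_{u\in\cT_v}\ell_u(J)$. Hence $J$ is bounded whenever the $\ell_v(J)$ are.

\begin{Lem}\label{lem:convex}
The set $\cC$ is closed and convex.
\end{Lem}
\begin{proof}
Closedness follows from the boundedness just noted. For convexity we use the geometric mean $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$. It is monotone in each argument, acts blockwise on block diagonal matrices, and satisfies $|A\#B|^2=|A||B|$ and $(A\#B)^{-1}\preccurlyeq(A^{-1}+B^{-1})/2$ \cite[Ch.~4]{Bhatia}. If $J,J'\in\cJ$, it follows that $(J_v\#J'_v)_v\in\cJ$ and that $\ell_v$ takes the value $(\ell_v(J)+\ell_v(J'))/2$ there. Thus $\cC$ is closed under midpoints, and so it is convex.
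\end{proof}

Given $\mu_v>0$ and $\Lambda_v\succcurlyeq0$, let $\nu_v\triangleq\mu_v-\mu_{p(v)}$, with $\mu_{p(o)}=0$, and define
\[
\Phi(J)\triangleq\sum_v\bigl[\mu_v\ell_v(J)+\Tr(\Lambda_vJ_v^{-1})\bigr]=\sum_v\Bigl[\frac{\nu_v}2\log|J_v|+\Tr(\Lambda_vJ_v^{-1})\Bigr].
\]
The sublevel sets of $\Phi$ in $\cJ$ are compact, so there is a minimizer $J^*$. Write $\Sigma_v\triangleq(J_v^*)^{-1}$. Since $\cJ$ is convex, the derivative of $\Phi$ at $J^*$ toward any other point of $\cJ$ is nonnegative:
\begin{equation}\label{eq:first}
\sum_v\Tr\Bigl[\Bigl(\frac{\nu_v}2\Sigma_v-\Sigma_v\Lambda_v\Sigma_v\Bigr)(J_v-J_v^*)\Bigr]\ge0\qquad\text{for all }J\in\cJ.
\end{equation}

\section{Converse Ingredients}\label{sec:ingr}
Call a family $(W_v)_{v\in\cT}$ of finite-valued random variables \emph{nested} if, for every $v$,
\begin{enumerate}
\item[(i)] $W_v^-\triangleq(W_c)_c$ is a function of $W_v$, and
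\item[(ii)] the pairs $(Z_c^n,W_c)$ of the children and the vector $G_v^n$ are mutually independent.
\end{enumerate}

\begin{Thm}\label{thm:ext}
For every nested family, the tuple
\[
r_v\triangleq\frac1nI(Z_v^n;W_v|W_v^-),\qquad K_v\triangleq\frac1n\sum_{i=1}^nK_{Z_v(i)|W_v}
\]
belongs to $\cC$.
\end{Thm}

The rest of this section proves the theorem. By Lemma \ref{lem:convex}, a tuple outside $\cC$ is strictly separated from it by a linear functional $\sum_v[\mu_vr_v+\Tr(\Lambda_vK_v)]$. Since $\cC$ is stable under increasing $r_v$ and $K_v$, we have $\mu_v\ge0$ and $\Lambda_v\succcurlyeq0$. Since $r_v\ge0$ on $\cC$, the separation survives a small increase of every $\mu_v$. It therefore suffices to prove, for $\mu_v>0$ and $\Lambda_v\succcurlyeq0$, that
\begin{equation}\label{eq:goal}
\sum_v\bigl[\mu_vr_v+\Tr(\Lambda_vK_v)\bigr]\ge\Phi(J^*).
\end{equation}

\subsection{A Path to the Gaussian Solution}
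Let $(\bar Z_v^n)_v$ be a copy of $(Z_v^n)_v$ that is independent of everything else. Let $\bar U_v(i)$ be $(J_v^*-J_v^{*-})^{1/2}\bar Z_v(i)$ plus independent standard Gaussian noise. By induction from the leaves, the conditional covariance of $\bar Z_v(i)$ given $\bar U^n_{\cT_v}$ is $\Sigma_v$. For $0\le t\le1$, define
\[
Z_{v,t}^n\triangleq\sqrt{1-t}\,Z_v^n+\sqrt t\,\bar Z_v^n,\qquad\Omega_v\triangleq(W_v,\bar U_{\cT_v}^n),\qquad h_v(t)\triangleq\frac1nh(Z_{v,t}^n|\Omega_v).
\]
Given $\Omega_v$, and up to a known shift, $Z_{v,t}^n$ is the sum of $\sqrt{1-t}\,Z_v^n$, distributed as it is given $W_v$, and independent noise with i.i.d.\ $\mathcal N(0,t\Sigma_v)$ letters. Its average error covariance given $\Omega_v$ is therefore
\[
K_v(t)=(1-t)K_v+t\Sigma_v.
\]

The function $h_v$ is continuous at $0$ and $1$. Indeed, the entropy of an independent sum is at least that of either summand, which gives lower semicontinuity at both endpoints. Upper semicontinuity holds for differential entropy under weak convergence with convergent second moments. Let
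\[
\Psi(t)\triangleq\sum_v\Bigl[\mu_v\Bigl(h(G_v)+\sum_ch_c(t)-h_v(t)\Bigr)+\Tr\bigl(\Lambda_vK_v(t)\bigr)\Bigr].
\]
By (i) and (ii), $\Psi(0)$ is the left side of (\ref{eq:goal}). Also $\Psi(1)=\Phi(J^*)$.

\subsection{Monotonicity Along the Path}
Fix $0<t<1$. Let $\psi_v^n$ be the score of $Z_{v,t}^n$ given $\Omega_v$, that is, the gradient of its log conditional density. The Gaussian summand makes the score well defined and square integrable. Put
\[
J_v(t)\triangleq\frac1n\sum_{i=1}^nE\bigl[\psi_v(i)\psi_v(i)^T\bigr].
\]
We use three standard properties of scores \cite{DCT,Rioul}.

First, the score given the coarser variable $(\Omega_c)_c$ equals $E[\psi_v^n\,|\,Z_{v,t}^n,(\Omega_c)_c]$, so its second moment matrix is no larger. By (ii), this coarser score consists of the independent zero-mean blocks $\psi_c^n$ and the score of a standard Gaussian vector. Hence $J_v(t)\succcurlyeq\Diag((J_c(t))_c,I)$, that is,
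\begin{equation}\label{eq:inJ}
J(t)\in\cJ.
\end{equation}

Second, de Bruijn's identity states that $\frac{d}{d\tau}h(Y+\sqrt\tau N)=\frac12\Tr(K_NE[\psi\psi^T])$, where $N$ is Gaussian and independent of $Y$, and $\psi$ is the score of the sum. Taking $\tau=t/(1-t)$ and rescaling by $\sqrt{1-t}$ gives
\begin{equation}\label{eq:dB}
(1-t)h_v'(t)=\frac12\Tr\bigl(\Sigma_vJ_v(t)-I\bigr)=\frac12\Tr\bigl[\Sigma_v(J_v(t)-J_v^*)\bigr].
\end{equation}

Third, the error $e(i)=Z_{v,t}(i)-E[Z_{v,t}(i)|\Omega_v]$ satisfies $E[e(i)\psi_v(i)^T]=-I$. Averaging the second moment matrix of $e(i)+\Sigma_v\psi_v(i)$ over $i$ shows that $K_v(t)-2\Sigma_v+\Sigma_vJ_v(t)\Sigma_v\succcurlyeq0$. Therefore
\begin{equation}\label{eq:CR}
(1-t)K_v'(t)=\Sigma_v-K_v(t)\preccurlyeq\Sigma_v(J_v(t)-J_v^*)\Sigma_v.
\end{equation}

We now obtain
\begin{align}
(1-t)\Psi'(t)&=(1-t)\sum_v\bigl[-\nu_vh_v'(t)+\Tr(\Lambda_vK_v'(t))\bigr]\nonumber\\
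&\le-\sum_v\Tr\Bigl[\Bigl(\frac{\nu_v}2\Sigma_v-\Sigma_v\Lambda_v\Sigma_v\Bigr)(J_v(t)-J_v^*)\Bigr]\label{eq:m1}\\
&\le0,\label{eq:m2}
\end{align}
where
\begin{enumerate}
\item[(\ref{eq:m1})] uses (\ref{eq:dB}), (\ref{eq:CR}), and $\Lambda_v\succcurlyeq0$, and
\item[(\ref{eq:m2})] uses (\ref{eq:first}) and (\ref{eq:inJ}).
\end{enumerate}
Since (\ref{eq:dB}) is an equality, the signs of the $\nu_v$ play no role. Thus $\Psi(0)\ge\Psi(1)$, which is (\ref{eq:goal}), and Theorem \ref{thm:ext} is proved.

\begin{Cor}\label{cor:P}
For every nested family, (\ref{eq:region}) has a solution with
\[
R_v=\frac1nI(Z_v^n;W_v|W_v^-),\qquad D_v=\frac1n\sum_{i=1}^nK_{X_v(i)|W_v}.
\]
\end{Cor}
\begin{proof}
Take $J\in\cJ$ as provided by Theorem \ref{thm:ext}, and set $P_v=F_vJ_v^{-1}F_v^T\succ0$. Then $P_v\preccurlyeq F_vK_vF_v^T=D_v$ and $Q_v=F_v(J_v^-)^{-1}F_v^T\succcurlyeq P_v$. Let $Z$ be Gaussian with covariance $(J_v^-)^{-1}$, and let $U$ be $(J_v-J_v^-)^{1/2}Z$ plus standard Gaussian noise. Then
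\[
\frac12\log\frac{|Q_v|}{|P_v|}=I(F_vZ;U)\le I(Z;U)=\ell_v(J)\le R_v.\qedhere
\]
\end{proof}

\section{Converse Proof of Theorem \ref{thm:tree}}\label{sec:conv}
Consider a code in which $C_v$ is any function of $X_{\cT_v}^n$. Then $W_v=C_{\cT_v}$ is a function of $Z_v^n$, so this family is nested. Moreover,
\[
I(Z_v^n;W_v|W_v^-)\le H(C_v)\le nR_v.
\]
By Corollary \ref{cor:P}, (\ref{eq:region}) is solvable for every achievable tuple.

Now take a convergent sequence of achievable tuples. The corresponding solutions satisfy $P_v\preccurlyeq K_{X_v}$, so they converge along a subsequence. The limits are positive definite by induction from the leaves. Indeed, if the limiting $P_c$ are positive definite, then $Q_v$ dominates a positive multiple of $K_{X_v}$, and $|P_v|\ge e^{-2R_v}|Q_v|>0$. Hence (\ref{eq:region}) holds in the limit, and Theorem \ref{thm:tree} follows.

\section{Solution for the General Case}\label{sec:gen}
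We now turn to arbitrary networks and prove Theorem \ref{thm:net}.

\subsection{Sufficiency of the Conditions}
Let $\cE_0$ be the set of encoded vertices linked to $o$.

\begin{Lem}\label{lem:dec}
Assume (G1) and (G2). Then $X_{\cE\setminus\cE_0}$ is independent of $(X_o,X_{\cE_0})$, and there is a tree $\cT\subseteq\cV$ with root $o$ and $\cT\cap\cE=\cE_0$ that has the following properties.
\begin{enumerate}
\item[(a)] $X_{\cT_c}\leftrightarrow X_c\leftrightarrow X_v$ for each child $c$ of each vertex $v$.
\item[(b)] Each vertex $v$ with at least two children is labeled a \emph{merge} or a \emph{fork}. At a merge, the vectors $X_{\cT_c}$ of the children are independent. At a fork, $d_v=1$ and these vectors are conditionally independent given $X_v$.
\item[(c)] No merge lies below a fork.
\end{enumerate}
\end{Lem}
The proof is in Appendix A. The next lemma replaces the part of a code at and below a fork by Gaussian test channels.

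\begin{Lem}\label{lem:fork}
Let $f$ be a fork. For any code with rates $R_v$ and any positive weights, there are Gaussian test channels on $\cE\cap\cT_f$, and an ordering of this set, whose successive rates $R'_v$ satisfy
\[
\sum_{v\in\cE\cap\cT_f}\mu_vR_v'\le\sum_{v\in\cE\cap\cT_f}\mu_vR_v\qquad\text{and}\qquad I(X_f;U_{\cE\cap\cT_f})=\frac1nI(X_f^n;C_{\cT_f}).
\]
\end{Lem}
The proof is in Appendix B.

\begin{proof}[Proof of Theorem \ref{thm:net}(a)]
Take a code achieving $(R,D)$. By Lemma \ref{lem:dec}, the messages outside $\cT$ can be discarded without changing the distortion. Let $\cT^\circ$ be obtained from $\cT$ by deleting all vertices strictly below a fork. The notation $\cT_v$ continues to refer to $\cT$.

If $v\in\cT^\circ$ is not a fork, then Lemma \ref{lem:dec} gives
\[
E[X_v|X_{\cT_v\setminus\{v\}}]=\sum_cE[X_v|X_{\cT_c}]=\sum_cA_cX_c
\]
for some matrices $A_c$. The residual is nonsingular and independent of $X_{\cT_v\setminus\{v\}}$. Thus $\cT^\circ$ is an aggregation tree, with the remaining forks among its leaves, and $Z_v$ is a function of $X_{\cT_v}$. It follows that $W_v=C_{\cT_v}$ is a nested family on $\cT^\circ$. Corollary \ref{cor:P} yields matrices $P_v\preccurlyeq Q_v$ with $P_o\preccurlyeq D$ and
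\[
\frac12\log\frac{|Q_v|}{|P_v|}\le R_v\quad(v\text{ not a fork}),\qquad\frac12\log\frac{K_{X_f}}{P_f}\le\frac1nI(X_f^n;C_{\cT_f})\quad(f\text{ a fork}).
\]

For each fork $f\in\cT^\circ$, use the test channels of Lemma \ref{lem:fork} on $\cT_f$. At the other vertices of $\cT^\circ$, use $\Gamma_v=P_v^{-1}-Q_v^{-1}$. This matrix vanishes if $v$ is not encoded, since then $R_v=0$. Set $\Gamma_v=0$ everywhere else.

Let $P'_v=K_{X_v|U_{\cT_v}}$ and $Q'_v=K_{X_v|U_{\cT_v\setminus\{v\}}}$. Then $P'_f\le P_f$ at the forks. At the other vertices of $\cT^\circ$, induction gives
\[
Q'_v\preccurlyeq Q_v,\qquad P'_v=\bigl((Q'_v)^{-1}+\Gamma_v\bigr)^{-1}\preccurlyeq P_v,
\]
and hence
\[
I(X_v;U_v|U_{\cT_v\setminus\{v\}})=\frac12\log\bigl|I+\Gamma_v^{1/2}Q'_v\Gamma_v^{1/2}\bigr|\le\frac12\log\frac{|Q_v|}{|P_v|}\le R_v.
\]
List the encoders of the subtrees $\cT_f$ first, each in the order of Lemma \ref{lem:fork}, and then the others from the leaves upward. The successive rates satisfy (\ref{eq:BT}) and have weighted sum at most $\sum_v\mu_vR_v$.

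Finally, apply this construction along a convergent sequence of achievable pairs. The weights are positive, so the sum rates of the resulting Gaussian schemes are bounded. Hence so are the $I(X_v;U_v)$ and the $\Gamma_v$. Since (\ref{eq:BT}) is a closed condition, a subsequential limit shows that $\cR_G(D,\mu)\le\cR(D,\mu)$. Lemma \ref{lem:BT} gives the reverse inequality.
\end{proof}

\subsection{Necessity of the Conditions}
A \emph{degenerate source} is one of the form (\ref{eq:sem}) in which the $K_{N_v}$ may be singular. Let $Y_v$ denote the first coordinate of $X_v$.

\begin{Def}\label{def:pat}
The network has a \emph{difference pattern} if there are distinct $a,b\in\cE$, and possibly a third vertex $c\in\cE$, such that for every $t\ge1$ some degenerate source satisfies
\[
Y_o=Y_a-Y_b,\qquad Y_o-E[Y_o|Y_c]=S,\qquad Y_b-E[Y_b|Y_c]=L+\beta S.
\]
Here $S$ and $L$ are independent, $\Var S=1$, $\Var L=t$, and $|\beta|\le1$. All coefficients and noises that involve the other coordinates of $X_a,X_b,X_c$ must vanish. If there is no $c$, the conditioning on $Y_c$ is omitted.
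\end{Def}

\begin{Lem}\label{lem:pat}
A network with no difference pattern satisfies (G1) and (G2).
\end{Lem}

\begin{Lem}\label{lem:loss}
A network with a difference pattern satisfies the conclusion of Theorem \ref{thm:net}(b).
\end{Lem}

These lemmas are proved in Appendices C and D. Together they give Theorem \ref{thm:net}(b).

\section*{Appendix A: Proof of Lemma \ref{lem:dec}}
For a vertex $m$, let $\cP_m$ be the set of its ancestors other than $m$. Let $\cA_m(x)$ be the set of vertices with a directed path to $x$ that avoids $m$. A trek between $x$ and $y$ avoiding $m$ exists if and only if $\cA_m(x)$ meets $\cA_m(y)$. Likewise, $x$ feeds $m$ if and only if $\cA_m(x)$ meets $\cP_m$. In both cases the top of the trek lies in the intersection, and conversely the last vertex of the intersection in a topological order is the top of such a trek.

Suppose that $m$ separates $x$ and $y$. We claim that
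\begin{enumerate}
\item[(S1)] $X_x\leftrightarrow X_m\leftrightarrow X_y$, and
\item[(S2)] $m$ separates $x'$ and $y$ for every $x'$ on a trek from $m$ to $x$.
\end{enumerate}
We may assume $m\notin\{x,x',y\}$. For (S1), assume by symmetry that $y$ does not feed $m$. The vector $X_y$ is linear in $X_m$ and the noises indexed by $\cA_m(y)$. These noises are independent of $(X_m,X_x)$, because $\cA_m(y)$ is disjoint from $\cP_m\cup\{m\}\cup\cA_m(x)$.

For (S2), if $x'$ lies between the top and $x$, then $\cA_m(x')\subseteq\cA_m(x)$ and the claim follows. Otherwise $x'\in\cP_m$ and $x$ feeds $m$. Then $y$ does not feed $m$, so $\cA_m(y)$ is disjoint from $\cP_m\supseteq\cA_m(x')$, and the claim follows again.

\emph{Discarded encoders.} Suppose $a\in\cE_0$ is linked to another vertex $b\in\cE$. Their gate $m$ is linked to both $o$ and $b$. One of $o,b$ does not feed $m$, so it is a descendant of $m$ and is therefore linked to the other. Thus $b\in\cE_0$. No vertex of $\cE\setminus\cE_0$ is then linked to a vertex of $\cE_0\cup\{o\}$, which proves the independence assertion.

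\emph{The tree.} On the vertices linked to $o$, write $u\dom x$ if $u$ separates $o$ and $x$. This relation is reflexive, and $o\dom x$ for all $x$. It is antisymmetric, because if $u\dom w$ and $u\ne w$, then an initial segment of a trek from $o$ to $w$ reaches $u$ and avoids $w$.

Suppose $u\dom w\dom x$ with $u\ne w$. Every trek from $o$ to $x$ passes through $u$ and then $w$. By (S2),
\begin{equation}\label{eq:chain}
w\text{ separates }u\text{ and }x.
\end{equation}
If $x$ feeds $u$, the trek in question passes through $w$ by (\ref{eq:chain}). Then $w$ feeds $u$, so $o$ does not. Hence $u\dom x$, and the relation is transitive. Finally, suppose $u\dom x$ and $w\dom x$, with $u$ coming first on a trek from $o$ to $x$. Then (S2) gives $u\dom w$. Therefore $\dom$ is the order of a tree with root $o$.

Let $m$ be a gate of linked $a,b\in\cE_0$. Then $m\dom a$ and $m\dom b$. Two applications of (S2) show that
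\begin{equation}\label{eq:gate}
m\text{ separates }x\text{ and }y\qquad\text{whenever }m\dom x\dom a\text{ and }m\dom y\dom b.
\end{equation}
If $x=y$, this forces $x=m$. Hence the gate is the lowest vertex at or above both $a$ and $b$.

Let $\cT$ consist of $o$, the set $\cE_0$, and the gates of all linked pairs in $\cE_0$, ordered by $\dom$. For jointly Gaussian vectors, groups are (conditionally) independent when their members are pairwise so. Thus (a) follows from (\ref{eq:chain}) and (S1).

\emph{Merges and forks.} A gate lies on a trek between its two encoded vertices, so it is an ancestor of one of them. Hence every $x\in\cT\setminus\{o\}$ has an encoded descendant $e(x)\in\cT_x$. Let $v$ have at least two children, and call the sets $\cT_c$ its branches.

If no two encoded vertices in different branches are linked, label $v$ a merge. Vertices $x,y$ in different branches are then not linked, because a common ancestor would link $e(x)$ and $e(y)$. So the branches are independent.

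Otherwise label $v$ a fork, and take linked encoded vertices $a,b$ in different branches. Their gate is $v$, so $d_v=1$, and we may assume that $a$ is a descendant of $v$. We claim that any two encoded vertices $x,y$ strictly below $v$ are linked. Both are linked to $v$, and hence to $a$. If they were not linked to each other, (G2) would give $a\dom x$ and $a\dom y$. Since $v$ feeds $a$, (\ref{eq:chain}) shows that neither $x$ nor $y$ feeds $a$. Both would then be descendants of $a$, which is a contradiction.

The claim implies (c). It also implies that $v$ is the gate of $e(x)$ and $e(y)$ for any $x,y$ in different branches. By (\ref{eq:gate}) and (S1), the branches are conditionally independent given $X_v$. This proves (b). \hfill$\square$

\section*{Appendix B: Proof of Lemma \ref{lem:fork}}
The quantities $r_v$ and the bound (\ref{eq:rec}) below are adapted from \cite{Oohama2005,PTR,TVW}. We give a full proof because the vertices of $\cT_f$ other than forks may be vectors. All vertices in this appendix lie in $\cT_f$.

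\emph{Scalar statistics.} Let $\xi_f$ be $X_f$ scaled to unit variance. For each child $c$ of $v$, choose a unit-variance linear functional $\xi_c$ of $X_c$ such that $E[\xi_v|X_c]=\alpha_c\xi_c$ for some scalar $\alpha_c$. Then $\xi_c=\alpha_c\xi_v+\eta_c$, where $\eta_c$ is independent of $\xi_v$ and has variance $\sigma_c^2=1-\alpha_c^2$. This variance is positive because the source is nonsingular. At the root, put $\xi_{p(f)}=0$, $\eta_f=\xi_f$, and $\sigma_f=1$. By Lemma \ref{lem:dec}, for every $v$,
\begin{equation}\label{eq:xi}
X_{\cT_v}\leftrightarrow\xi_v\leftrightarrow\xi_{p(v)},\qquad\text{and the }X_{\cT_c}\text{ are independent given }\xi_v.
\end{equation}
Define a function, nondecreasing in each of its nonnegative arguments, by
\[
\varphi_v\bigl(s,(x_c)_c\bigr)\triangleq\frac12\log\Bigl(1+\sigma_v^2s+\sigma_v^2\sum_c\frac{\alpha_c^2}{\sigma_c^2}\bigl(1-e^{-2x_c}\bigr)\Bigr).
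\]

\emph{Bounds for the code.} Let $\cB\subseteq\cT_f$ contain $\cT_v$ whenever it contains $v$. Put
\[
W_v^\cB\triangleq C_{\cB\cap\cT_v},\qquad r_v(\cB)\triangleq\frac1nI(\xi_v^n;W_v^\cB|\xi_{p(v)}^n),\qquad r_v\triangleq r_v(\cT_f).
\]
Then $r_v(\cB)\le r_v$, with equality for $v\in\cB$. By (\ref{eq:xi}),
\[
H(W_v^\cB|\xi_{p(v)}^n)=nr_v(\cB)+H(W_v^\cB|\xi_v^n)\ge nr_v(\cB)+\sum_cH(W_c^\cB|\xi_v^n),
\]
with equality if $v\notin\cB$. Thus $\delta_v\triangleq H(C_{\cT_v}|\xi^n_{p(v)})-H(W_v^\cB|\xi^n_{p(v)})$ vanishes on $\cB$ and satisfies $\delta_v\ge n(r_v-r_v(\cB))+\sum_c\delta_c$ off $\cB$. Since $\delta_f\le n\sum_{v\notin\cB}R_v$, we get
\begin{equation}\label{eq:cut}
\sum_{v\notin\cB}R_v\ge\sum_v\bigl(r_v-r_v(\cB)\bigr).
\end{equation}

We next show that
\begin{equation}\label{eq:rec}
r_v(\cB)\le\varphi_v\bigl(0,(r_c(\cB))_c\bigr)\qquad(v\notin\cB).
\end{equation}
Let $q_c(w|x)=\Pr(W_c^\cB=w\,|\,\xi_v^n=x)$. By (\ref{eq:xi}), this is the average of a fixed function of $\alpha_cx+\eta_c^n$ over $\eta_c^n$. Differentiating the Gaussian density gives
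\[
\nabla_x\log q_c(w|x)=\frac{\alpha_c}{\sigma_c^2}E[\eta_c^n\,|\,\xi_v^n=x,W_c^\cB=w].
\]
By the maximum entropy bound, the total mean-squared error in estimating $\eta_c^n$ from $(\xi_v^n,W_c^\cB)$ is at least $n\sigma_c^2e^{-2r_c(\cB)}$. Hence
\[
E\|\nabla\log q_c\|^2\le n\frac{\alpha_c^2}{\sigma_c^2}\bigl(1-e^{-2r_c(\cB)}\bigr).
\]
By (\ref{eq:xi}) and Bayes' rule, the score of $\xi_v^n$ given $(\xi_{p(v)}^n,W_v^\cB)$ is $\psi=-\eta_v^n/\sigma_v^2+\sum_c\nabla\log q_c$. Its terms are orthogonal, since the $\nabla\log q_c$ are independent and have zero mean given $(\xi_v^n,\xi_{p(v)}^n)$. Stam's inequality \cite{Stam,DCT} states that a density on $\mathbb R^n$ with score $\psi$ has entropy at least $\frac n2\log(2\pi en/E\|\psi\|^2)$. By Jensen's inequality it also holds conditionally. Therefore $r_v(\cB)\le\frac12\log(\sigma_v^2E\|\psi\|^2/n)$, which gives (\ref{eq:rec}).

\emph{Gaussian test channels.} Let $U_v$ be $\sqrt{s_v}\,\xi_v$ plus standard Gaussian noise, with $s_v=0$ for $v\notin\cE$. Put $g_v\triangleq I(\xi_v;U_{\cT_v}|\xi_{p(v)})$. If $U_{\cT_c}$ has signal-to-noise ratio $j$ as an observation of $\xi_c$, then $e^{2g_c}=1+\sigma_c^2j$. As an observation of $\xi_v$, it has signal-to-noise ratio $\alpha_c^2j/(1+\sigma_c^2j)$. These ratios add over the children by (\ref{eq:xi}), so
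\begin{equation}\label{eq:g}
g_v=\varphi_v\bigl(s_v,(g_c)_c\bigr).
\end{equation}
Also $h(U_{\cT_v}|\xi_{p(v)})=g_v+h(U_v|\xi_v)+\sum_ch(U_{\cT_c}|\xi_v)$. Summing over the tree gives
\begin{equation}\label{eq:sumg}
I(X_\cV;U_{\cT_f})=\sum_vg_v.
\end{equation}

\emph{Choice of the test channels.} List the encoded vertices as $v_1,\dots,v_N$ in order of nondecreasing weight. Let $\cB_k=\cT_{v_1}\cup\dots\cup\cT_{v_k}$ and $\cB_0=\emptyset$. Call $v$ \emph{tight} if $g_v=r_v$, and \emph{frozen} if it lies at or below a tight vertex.

Start with $s=0$. At step $k=1,\dots,N$, increase $s_{v_k}$ continuously until $v_k$ is frozen, making no change if it already is. The step terminates because $g_{v_k}\to\infty$ as $s_{v_k}\to\infty$. It changes $g$ only at and above $v_k$. Consequently $g_v\le r_v$ throughout, and a frozen vertex stays frozen and keeps its value of $g_v$.

Let $g_v^{k}$ be the value after step $k$, with $g^0_v=0$. We claim that
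\begin{equation}\label{eq:free}
g_v^{k}\ge r_v(\cB_k)\qquad\text{if }v\text{ is not frozen after step }k.
\end{equation}
All of $\cB_k$ is frozen, so $v\notin\cB_k$. Each child $c$ is either tight or not frozen, so $g_c^k\ge r_c(\cB_k)$ by induction from the leaves. Now (\ref{eq:rec}) and (\ref{eq:g}) give (\ref{eq:free}).

Since $\cB_N$ contains every encoder, $r_f(\cB_N)=r_f$. Thus (\ref{eq:free}) forces $g_f^N=r_f$, which is the second assertion of the lemma.

For every $v$ and $k$, we have $g_v^N-g_v^k\le r_v-r_v(\cB_k)$. The left side is zero if $v$ is frozen after step $k$, and otherwise (\ref{eq:free}) applies. By (\ref{eq:sumg}) and (\ref{eq:cut}), the successive rates therefore satisfy
\[
\sum_{j>k}R'_{v_j}=\sum_v(g_v^N-g_v^k)\le\sum_{v\notin\cB_k}R_v\le\sum_{j>k}R_{v_j}\qquad(0\le k<N).
\]
Multiply by $\mu_{v_{k+1}}-\mu_{v_k}\ge0$, with $\mu_{v_0}=0$, and sum over $k$. This gives the first assertion. \hfill$\square$

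\section*{Appendix C: Proof of Lemma \ref{lem:pat}}
We build degenerate sources by routing. A signal is \emph{created} at a vertex as its noise and is \emph{sent} along a directed path by copying. When two paths meet, the two incoming signals are combined linearly at the first vertex of one path that lies on the other, and the result continues along the latter. All unspecified coefficients and noises are zero. Only first coordinates are used, except in Step 5. The signals $S$ and $L$ are as in Definition \ref{def:pat}.

Assume that there is no difference pattern. Let $\tau$ be any trek between distinct $a,b\in\cE$, with top $z$. An \emph{approach} to $\tau$ is a trek from $o$ whose last vertex is its only vertex on $\tau$. Let $\pi$ be an approach ending at $m$. We call $\pi$ and the two parts of $\tau$ the \emph{arms} from $m$ to $o,a,b$. Steps 1--5 show that $m$ is a gate. This proves (G1), since an approach exists whenever $a$ is linked to $o$.

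\emph{Step 1: $\pi$ has no arrowhead at $m$ unless $m=z$.} Suppose otherwise, with $m\ne z$ on the path from $z$ to $a$, say. Create $L$ at $z$ and send it along $\tau$. Create $S$ at the top of $\pi$, send it to $o$ and to $m$, and add it at $m$. Then
\begin{equation}\label{eq:basic}
(Y_o,Y_a,Y_b)=(S,\,L+S,\,L),
\end{equation}
which is a difference pattern. Consequently at most one arm has an arrowhead at $m$, and any two arms form a trek.

\emph{Step 2: all approaches to $\tau$ end at the same vertex.} Suppose $\pi$ and $\pi'$ end at $m\ne m'$. After relabeling, $m\ne z$ lies on the path from $z$ to $a$, and $m'$ is not on the part of $\tau$ from $m$ to $a$. By Step 1, $\pi$ is directed from $m$ to $o$.

Let $y$ be the top of $\pi'$. If $y=m'$, create $L$ at $z$. Otherwise $m'=z$ by Step 1, and we create $L$ at $y$ and send it to $z$. This path misses $\pi$, whose vertices are descendants of $m$. In either case $y\notin\pi$. Send $L$ along $\tau$, and create and add $S$ at $m$. Now $\pi$ carries $L+S$ from $m$ toward $o$, and $\pi'$ carries $L$ from $y$ toward $o$. Subtract where $\pi'$ first meets $\pi$, which is not at $m$. This gives (\ref{eq:basic}) again.

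\emph{Step 3: every trek between two of $o,a,b$ contains $m$.} A trek from $o$ to $a$ or $b$ begins with an approach to $\tau$, so it contains $m$. Now let $\tau'$ be a trek between $a$ and $b$. Extend $\pi$ by the arm to $a$, and separately by the arm to $b$. By Step 2 applied to $\tau'$, these two treks first meet $\tau'$ at the same vertex $m'$, which must therefore lie on $\pi$. By Step 1, following $\pi$ to $m'$ and then $\tau'$ to $a$ gives a trek, and this trek contains $m$. Since $m$ is the last vertex of $\pi$, it lies on $\tau'$.

\emph{Step 4: at most one of $o,a,b$ feeds $m$.} Suppose two of them do. Then $o\notin\{a,b\}$, since otherwise $m=o$. By Step 1, we can name the three vertices $x,y,w$ so that $x$ and $y$ feed $m$ and the arms to $x$ and $w$ are directed away from $m$. Here $w=m$ is allowed. We realize the difference pattern
\[
(Y_o,Y_a,Y_b)=(S,\,L+2S,\,L+S).
\]
No two of these signals are proportional or uncorrelated. Hence $Y_w=\kappa Y_y+Y'$, where $\kappa\ne0$ and $Y'\ne0$ is independent of $Y_y$. Moreover, $Y_x$ is a linear combination of $Y'$ and $Y_w$.

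Take treks from $x$ and from $y$ with arrowheads at $m$, and let $u$ and $u'$ be their tops. Create $Y'$ at $u$ and $Y_y$ at $u'$. Send both toward $m$, forming $Y_w$ where they meet. Send $Y_y$ from $u'$ to $y$, and $Y_w$ from $m$ to $w$. Send $Y'$ from $u$ and $Y_w$ from $m$ toward $x$, forming $Y_x$ where they meet.

No other paths meet. Indeed, the sets $\cA_m(x),\cA_m(y),\cA_m(w)$ of Appendix A are disjoint by Step 3, and apart from $m$ they contain the paths leading to $x,y,w$, respectively. The path from $u$ to $m$ misses $\cA_m(y)\cup\cA_m(w)$, because $u\in\cA_m(x)$. Likewise, the path from $u'$ to $m$ misses $\cA_m(x)\cup\cA_m(w)$. The two halves of a trek share only its top, and paths into $m$ meet paths out of $m$ only at $m$, by acyclicity.

\emph{Step 5: $m\in\{a,b\}$ or $d_m=1$.} Suppose not. If $\pi$ has an arrowhead at $m$, create $S$ at its top and send it to $o$ and $m$. If another arm has one, say the arm to $b$, create $L$ at its top and send it to $b$ and $m$. Create at $m$ whichever of $S,L$ is still missing, and store the two signals in the first two coordinates of $X_m$. The remaining arms are directed away from $m$ and can carry the combinations in (\ref{eq:basic}). This contradiction completes the proof that $m$ is a gate.

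\emph{Step 6: condition (G2).} Let $a,b,c$ be as in (G2), and take treks $\tau_a$ and $\tau_b$ from $a$ and $b$ to $c$. Since $a$ and $b$ are not linked, any common vertex comes strictly after the top on both treks. Let $q$ be the first vertex of $\tau_b$ that lies on $\tau_a$, and reroute $\tau_b$ to follow $\tau_a$ from $q$. The union consists of two paths from $a$ and $b$, both with arrowheads at $q$, and a directed path from $q$ to $c$.

Let $\pi$ be a trek from $o$ to $c$, stopped at its first vertex $w$ in this union. If $w$ came strictly before $q$ on $\tau_a$, then continuing $\pi$ along $\tau_a$ to $q$ would give an approach to $\tau_b$ that violates Step 1. The same holds with $a$ and $b$ exchanged. So $w$ lies on the path from $q$ to $c$, and by Step 1, $\pi$ is directed from $w$ to $o$.

Suppose $w\ne c$. Create independent signals $Y_a,Y_b$ of variance $2t$ at the two tops, and send them to $a$ and $b$. Form $Y_a-Y_b$ at $q$, and send it through $w$ to $o$ and $c$. At $c$, add independent noise chosen so that $\Var(Y_o|Y_c)=1$. This is a difference pattern with $L=(Y_a+Y_b)/2$ and $\beta=-1/2$. Hence $w=c$. Then $c$ is a gate for both pairs $(a,c)$ and $(b,c)$ by Steps 1--5, which gives (G2). \hfill$\square$

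\section*{Appendix D: Proof of Lemma \ref{lem:loss}}
Take the degenerate source of Definition \ref{def:pat} with $t=100e^{2M}$, and add $\epsilon I$ to every $K_{N_v}$. For $\epsilon>0$ this is a source on the network. The coordinates of $X_a,X_b,X_c$ other than the first are independent of all the remaining coordinates. If there is no vertex $c$, omit it throughout.

\emph{A code of bounded cost.} We use a scalar version of the modulo construction of \cite{KM,KP}, designed at $\epsilon=0$. Encoder $c$ sends a finite quantization $\hat Y$ of $E[Y_o|Y_c]$, fine enough that $\zeta=Y_o-\hat Y$ satisfies $E\zeta^4\le4$. This is possible because $ES^4=3$. Without $c$, take $\hat Y=0$. Encoders $a$ and $b$ send $\lfloor4Y_a\rfloor$ and $\lfloor4Y_b\rfloor$ modulo $64$, and the others send nothing.

The decoder knows $\Delta=(\lfloor4Y_a\rfloor-\lfloor4Y_b\rfloor)/4$ modulo $16$, and $|\Delta-Y_o|<1/4$. It outputs the point of $\Delta+16\mathbb Z$ nearest to $\hat Y$. If $|\zeta|\le7.75$, this point is $\Delta$. Otherwise the squared error is at most $(2|\zeta|+1/4)^2\le5\zeta^2\le\zeta^4/12$. The mean-squared error is thus at most $1/16+1/3<1/2$.

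The output is a bounded function of $(Y_a,Y_b,Y_c)$ whose discontinuities have probability zero. So the error stays below $1/2$ for small $\epsilon>0$. The code then meets the constraint $D=\Diag(1/2,\theta,\dots,\theta)$ for large $\theta$. Let $\bar R_c$ be its rate at $c$, let $\cF=\cE\setminus\{a,b,c\}$, and choose
\[
\mu_a=\mu_b=1,\qquad\mu_c=\frac1{1+\bar R_c},\qquad\mu_v=10M\quad(v\in\cF).
\]
Then $\cR(D,\mu)\le2\log64+1<10$.

\emph{Cost of the Gaussian scheme.} Suppose $(\Gamma,R)$ satisfies (\ref{eq:BT}) with $\sum_v\mu_vR_v<M$. As an observation of the first coordinates, $U_a$ is equivalent to $\sqrt{s_a}\,Y_a$ plus standard Gaussian noise for some $s_a\ge0$, and similarly for $U_b$. By (\ref{eq:BT}),
\[
M\ge I(X_\cV;U_{\cE\setminus\{c\}}|U_c)\ge I(X_\cV;U_{\cE\setminus\{c\}}|X_c)\ge\frac12\log\bigl(1+s_a\Var(Y_a|Y_c)\bigr).
\]
For small $\epsilon$ we have $\Var(Y_a|Y_c)\ge t/2$, so $s_a\le1/50$. Likewise $s_b\le1/50$.

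At $\epsilon=0$ and $s_a=s_b=1/50$, revealing $L$ to the decoder shows that
\[
\Var(Y_o|U_a,U_b,X_c)\ge\Bigl(1+\frac{(1+\beta)^2+\beta^2}{50}\Bigr)^{-1}\ge\frac{10}{11}.
\]
This variance is continuous in $\epsilon$ and nonincreasing in $s_a$ and $s_b$. Hence for small $\epsilon$ it exceeds $0.9$ for all $s_a,s_b\le1/50$. Using (\ref{eq:BT}) once more,
\[
I(Y_o;U_\cF|U_a,U_b,X_c)\le I(X_\cV;U_\cF|U_a,U_b,U_c)\le\sum_{v\in\cF}R_v\le\frac1{10}.
\]
Therefore $\Var(Y_o|U_\cE)\ge0.9e^{-1/5}>1/2$, which contradicts the distortion constraint. Thus $\cR_G(D,\mu)\ge M$. \hfill$\square$

\end{document}
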